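\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\cc}{\varkappa}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\buc}{\bar u^{\scriptscriptstyle C}}
\newcommand{\bub}{\bar u^{\scriptscriptstyle B}}
\newcommand{\bvc}{\bar v^{\scriptscriptstyle C}}
\newcommand{\bvb}{\bar v^{\scriptscriptstyle B}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Form factors of the two-component Bose gas\\[4pt]
from commutators with the transfer matrix}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
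\end{center}

\vspace{6mm}

\begin{abstract}
We study matrix elements of the fields and densities of the one-dimensional
two-component Bose gas. Pakuliak, Ragoucy and Slavnov expressed them through the
universal form factors of the monodromy matrix. We give a short proof of their
formulas. The commutator of the transfer matrix with a Bose field is proportional to
one entry of the translated monodromy matrix, and its commutator with an integrated
density is a difference of two such entries. The form factors are read off from these
operator identities, without scalar product formulas or sums over partitions.
\end{abstract}

\section{Introduction}

The subject of this paper is a gas of bosons of two colors on a circle of length $L$,
with a repulsive contact interaction (the TCBG model). Its one-color prototype is due
to Lieb and Liniger \cite{LL}. The spectral problem for particles with colors was solved
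by Yang \cite{Yang} and Sutherland \cite{Suth}, and the algebraic Bethe ansatz for the
model is developed in \cite{KR,Sla}. The Hamiltonian is
\begin{equation}\label{Ham}
H=\int_0^L\Bigl(\sum_{k=1}^2\partial_x\Psi_k^\dagger\,\partial_x\Psi_k
+\cc\sum_{j,k=1}^2\Psi_j^\dagger\Psi_k^\dagger\Psi_k\Psi_j\Bigr)dx,\qquad \cc>0 .
\end{equation}
The fields are $L$-periodic, act in a Fock space with vacuum $|0\rangle$, and obey
\begin{equation}\label{CCR}
[\Psi_j(x),\Psi_k^\dagger(y)]=\delta_{jk}\,\delta(x-y),\qquad \Psi_k(x)|0\rangle=0 .
\end{equation}

Form factors of $\Psi_k$, $\Psi_k^\dagger$ and $\Psi_j^\dagger\Psi_k$ were computed for
special eigenstates in \cite{POK}. Pakuliak, Ragoucy and Slavnov \cite{PRS} treated
general on-shell Bethe vectors. They reduced all these form factors to the universal form
factors of the monodromy matrix, for which determinant formulas are available (see
\cite{PRSzero} and references there). Their proof cuts the Bethe vectors into partial
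ones, applies Reshetikhin's scalar product formula \cite{Res} to each part, and evaluates
a sum over partitions of four sets into four subsets each. This takes two summation
identities. One comes from \cite{BPRS}, and the other from the form factors of partial
zero modes found in \cite{PRScomp}. The later account \cite{Rag} and the supersymmetric
extension \cite{FS} also proceed through the zero modes of a composite model.

Here we prove the three theorems of \cite{PRS} without these tools. A universal form
factor is, by definition, a matrix element of a monodromy matrix entry divided by a
difference of two eigenvalues of the transfer matrix. Such a difference is what a
commutator with the transfer matrix produces. We therefore compute the commutators of the
transfer matrix with the fields and the integrated densities, which takes a few lines
starting from \eqref{CCR}. Of the Bethe vectors we use only their eigenvalues and the
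numbers of particles they contain.

Several ingredients have precedents. In the one-component gas, commuting $\Psi(0)$ through
monodromy matrix entries gives its action on Bethe vectors \cite{IKR,KBI}; the form factor
is then obtained from a scalar product formula \cite{KKS}. The work closest to ours is
that of Oota \cite{Oota}, who found lattice commutation relations of this kind for
$2\times2$ monodromy matrices and combined them with the shift operator. Cyclic
permutation of the factors of a monodromy matrix is familiar from the quantum inverse
problem for spin chains \cite{MT}. What we add is that, after taking the trace, these
commutators give the formulas of \cite{PRS} directly, so that the nested structure of the
eigenvectors never enters.

Section~\ref{S-ABA} collects the definitions and the standard facts that we use.
In section~\ref{S-MR} we state the three theorems and prove the one on expectation values.
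The other two are proved in section~\ref{S-Com}. For completeness, the appendix derives
the well-known value of the momentum of a Bethe vector.

\section{Algebraic Bethe ansatz for the TCBG model\label{S-ABA}}

\subsection{Notation}

We keep the normalizations of \cite{PRS,Sla}. Put
\begin{equation}
c=-i\cc,\qquad f(u,v)=\frac{u-v+c}{u-v}.
\end{equation}
A bar marks a set of parameters, $\bu=\{u_1,\dots,u_a\}$, $\bv=\{v_1,\dots,v_b\}$, and
$\bu_l=\bu\setminus\{u_l\}$. A set in an argument of $f$ stands for the product over its
elements. The $3\times3$ matrix units are denoted by $E_{jk}$.

\subsection{Monodromy matrix}

On a lattice of step $\Delta$, the $L$-operator of the model is
$\mathbf 1+\Delta(izE_{33}+W)+O(\Delta^2)$, where
\begin{equation}\label{W}
W(y)=i\sqrt{\cc}\,\sum_{k=1}^2\bigl(E_{3k}\Psi_k(y)-E_{k3}\Psi_k^\dagger(y)\bigr).
\end{equation}
In the continuous model, the monodromy matrix of an arc $[x,x']$, $0\le x'-x\le L$, is the
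corresponding normally ordered exponential (see \cite{Skl} for one color and
\cite[sections 4 and 6]{Sla} for two). With $D(s)=\diag(1,1,e^{izs})$ it reads
\begin{multline}\label{Series}
T(z|x',x)=\sum_{n\ge0}\ \int\limits_{x<y_1<\dots<y_n<x'}dy_1\cdots dy_n\\
\times{:}\,D(x'-y_n)W(y_n)D(y_n-y_{n-1})\cdots W(y_1)D(y_1-x)\,{:}\;,
\end{multline}
the term $n=0$ being $D(x'-x)$. The colons place all $\Psi^\dagger$ to the left of all
$\Psi$ and do not affect the order of the matrices. The total monodromy matrix and the
transfer matrix are
\begin{equation}
T(z)=T(z|L,0),\qquad t(z)=\tr T(z).
\end{equation}

There is no convergence problem in \eqref{Series}. Each entry of the $n$-th term is a
finite sum of normally ordered monomials integrated against bounded kernels, so it is
bounded on the space of $b$-particle vectors. By \eqref{W}, creation and annihilation
operators alternate along the arc, so only the terms with $n\le 2b+1$ act on that space.
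All operator identities below are meant on vectors with finitely many particles.

\subsection{On-shell Bethe vectors}

The Bethe vectors $\BB_{a,b}(\bu;\bv)$ and the dual Bethe vectors $\CC_{a,b}(\bu;\bv)$ are
labeled by two sets with $\#\bu=a$, $\#\bv=b$, $a\le b$. The twisted Bethe equations with
twist $\bar\kappa=\{\kappa_1,\kappa_2,\kappa_3\}$ are
\begin{equation}\label{BE}
1=\frac{\kappa_2}{\kappa_1}\,\frac{f(u_l,\bu_l)}{f(\bu_l,u_l)}\,f(\bv,u_l),\qquad
e^{iLv_m}=\frac{\kappa_2}{\kappa_3}\,\frac{f(\bv_m,v_m)}{f(v_m,\bv_m)}\,f(v_m,\bu),
\end{equation}
for $l=1,\dots,a$ and $m=1,\dots,b$. A Bethe vector is called on-shell when \eqref{BE}
holds with all $\kappa_j=1$, which we write as $\bar\kappa=1$. We need two basic
properties from the algebraic Bethe ansatz \cite{KR,Sla}.
\begin{itemize}
\item[(i)] Each of $\BB_{a,b}$ and $\CC_{a,b}$ contains $a$ particles of color $1$ and
$b-a$ particles of color $2$.
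\item[(ii)] On-shell vectors $\BB_{a,b}(\bu;\bv)$ and $\CC_{a,b}(\bu;\bv)$ are right and
left eigenvectors of $t(z)$ with eigenvalue
\begin{equation}\label{tau}
\tau(z|\bu,\bv)=f(\bu,z)+f(z,\bu)f(\bv,z)+e^{izL}f(z,\bv).
\end{equation}
\end{itemize}
The normalization of the vectors plays no role. As usual, $\|\BB_{a,b}(\bu;\bv)\|^2$ means
$\CC_{a,b}(\bu;\bv)\BB_{a,b}(\bu;\bv)$.

\subsection{Universal form factors}

From now on
\begin{equation}
\CC=\CC_{a',b'}(\buc;\bvc),\qquad \BB=\BB_{a,b}(\bub;\bvb)
\end{equation}
are on-shell vectors, with eigenvalues $\tau_C(z)$ and $\tau_B(z)$. For
$\{\buc,\bvc\}\ne\{\bub,\bvb\}$ the universal form factor of $T_{jk}$ is defined by
\begin{equation}\label{UFF}
\FF^{(j,k)}_{a,b}\equiv\FF^{(j,k)}_{a,b}(\buc,\bvc;\bub,\bvb)
=\frac{\CC\,T_{jk}(z)\,\BB}{\tau_C(z)-\tau_B(z)},\qquad j,k=1,2,3 .
\end{equation}
As in \cite[theorem 4.1]{PRScomp}, the condition $\{\buc,\bvc\}\ne\{\bub,\bvb\}$ means
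that $\tau_C$ and $\tau_B$ are different functions, so that the ratio exists. This is
automatic if $b'\ne b$, since the coefficient of $e^{izL}$ in \eqref{tau} is
$1+bc/z+O(z^{-2})$. The ratio \eqref{UFF} is known not to depend on $z$ \cite{PRSzero}.
We do not use this fact: the proofs apply to any $z$ at which the denominator is finite
and nonzero.

\subsection{Composite model and translations}

For $x\le x'\le x''\le x+L$ we have
\begin{equation}\label{Glue}
T(z|x'',x)=T(z|x'',x')\,T(z|x',x).
\end{equation}
To see this, sort the terms of \eqref{Series} by the number of integration points below
$x'$. The fields on the two arcs commute, so each factor can be normally ordered
separately. Now fix $x\in[0,L]$ and, following \cite{IK}, put
\begin{equation}
T^{(1)}(z)=T(z|x,0),\qquad T^{(2)}(z)=T(z|L,x),\qquad\text{so that}\quad
T(z)=T^{(2)}(z)T^{(1)}(z).
\end{equation}

Let $U(x)$ be the unitary translation operator:
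$U(x)\Psi_k(y)U(-x)=\Psi_k(y+x)$ and $U(x)|0\rangle=|0\rangle$. By \eqref{Glue} and the
periodicity of the fields,
\begin{equation}
U(x)T(z)U(-x)=T(z|L+x,x)=T(z|L+x,L)\,T(z|L,x)=T^{(1)}(z)T^{(2)}(z).
\end{equation}
The entries of $T^{(1)}$ commute with those of $T^{(2)}$. Hence, for $j,k=1,2,3$,
\begin{equation}\label{Cyc}
\tr\bigl(T^{(2)}(z)E_{kj}T^{(1)}(z)\bigr)=\sum_{m=1}^3T^{(1)}_{jm}(z)T^{(2)}_{mk}(z)
=U(x)T_{jk}(z)U(-x).
\end{equation}

We also use the fact that the momentum of a Bethe state is the sum of its quasimomenta.

\begin{lemma}\label{L-mom}
For on-shell vectors, with $p=v_1+\dots+v_b$,
\begin{equation}
U(x)\BB_{a,b}(\bu;\bv)=e^{-ixp}\,\BB_{a,b}(\bu;\bv),\qquad
\CC_{a,b}(\bu;\bv)U(x)=e^{-ixp}\,\CC_{a,b}(\bu;\bv).
\end{equation}
\end{lemma}

This is classical: an on-shell wave function is periodic, and for each ordering of the
particles it is a combination of plane waves whose wave numbers are the elements of $\bv$
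\cite{Yang,Sla}. Appendix~\ref{A-mom} gives a proof that needs no wave function formula
and uses only (i) and (ii).

Define the excitation momentum by
\begin{equation}
\PP=\sum_{l=1}^{b}v^{\scriptscriptstyle B}_l-\sum_{l=1}^{b'}v^{\scriptscriptstyle C}_l .
\end{equation}
By lemma~\ref{L-mom}, any operator $\mathcal O$ satisfies
\begin{equation}\label{Phase}
\CC\,U(x)\,\mathcal O\,U(-x)\,\BB=e^{ix\PP}\;\CC\,\mathcal O\,\BB .
\end{equation}
In particular, the matrix elements of $\Psi_k(x)$, $\Psi_k^\dagger(x)$ and
$\Psi_j^\dagger(x)\Psi_k(x)$ between $\CC$ and $\BB$ are constant multiples of
$e^{ix\PP}$. It is therefore enough to compute them as distributions on $0<x<L$.

\section{Main results\label{S-MR}}

The following statements are theorems 3.1--3.3 of \cite{PRS}.

\begin{thm}\label{T-dens}
Let $j,k\in\{1,2\}$, $a'=a+k-j$, $b'=b$, and $\{\buc,\bvc\}\ne\{\bub,\bvb\}$. Then
\begin{equation}\label{R-dens}
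\CC\,\Psi_j^\dagger(x)\Psi_k(x)\,\BB=-i\PP\,e^{ix\PP}\,\FF^{(j,k)}_{a,b}.
\end{equation}
\end{thm}

\begin{thm}\label{T-diag}
Let $\{\buc,\bvc\}=\{\bub,\bvb\}=\{\bu,\bv\}$, and let $\bu(\bar\kappa)$,
$\bv(\bar\kappa)$ be a differentiable family of solutions of \eqref{BE} equal to $\bu$,
$\bv$ at $\bar\kappa=1$. Then
\begin{gather}
\CC\,\Psi_j^\dagger(x)\Psi_j(x)\,\BB
=i\sum_{l=1}^b\frac{\partial v_l(\bar\kappa)}{\partial\kappa_j}\Bigr|_{\bar\kappa=1}
\,\|\BB\|^2,\qquad j=1,2,\label{R-diag}\\
\CC\,\bigl(\Psi_1^\dagger(x)\Psi_1(x)+\Psi_2^\dagger(x)\Psi_2(x)\bigr)\BB
=\frac bL\,\|\BB\|^2 .\label{R-sum}
\end{gather}
\end{thm}

\begin{proof}
Here $\PP=0$, so the left-hand side of \eqref{R-diag} does not depend on $x$. By (i), its
integral over the circle is $N_j\|\BB\|^2$, where $N_1=a$ and $N_2=b-a$. Thus
\begin{equation}\label{Nj}
\CC\,\Psi_j^\dagger(x)\Psi_j(x)\,\BB=\frac{N_j}{L}\,\|\BB\|^2,
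\end{equation}
which gives \eqref{R-sum}. Next, multiply the first equations in \eqref{BE} over $l$ and
the second ones over $m$. The ratios of $f$-functions cancel, and we are left with
\begin{equation}
f\bigl(\bv(\bar\kappa),\bu(\bar\kappa)\bigr)=\Bigl(\frac{\kappa_1}{\kappa_2}\Bigr)^{a},
\qquad
\exp\Bigl(iL\sum_{l=1}^bv_l(\bar\kappa)\Bigr)=\kappa_1^{a}\,\kappa_2^{b-a}\,\kappa_3^{-b}.
\end{equation}
The logarithmic derivative of the last equation at $\bar\kappa=1$ is
$iL\sum_l\partial v_l/\partial\kappa_j=N_j$ for $j=1,2$. Together with \eqref{Nj} this
is \eqref{R-diag}.
\end{proof}

\begin{thm}\label{T-field}
For $k=1,2$,
\begin{align}
\CC_{a-2+k,\,b-1}(\buc;\bvc)\,\Psi_k(x)\,\BB_{a,b}(\bub;\bvb)
&=i\sqrt{\cc}\;e^{ix\PP}\,\FF^{(3,k)}_{a,b},\label{R-psi}\\
\CC_{a+2-k,\,b+1}(\buc;\bvc)\,\Psi_k^\dagger(x)\,\BB_{a,b}(\bub;\bvb)
&=i\sqrt{\cc}\;e^{ix\PP}\,\FF^{(k,3)}_{a,b}.\label{R-psid}
\end{align}
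\end{thm}

Theorems~\ref{T-dens} and \ref{T-field} are proved together in the next section.

\section{Commutators with the transfer matrix\label{S-Com}}

\subsection{Operator identities}

Introduce the integrated densities
\begin{equation}
Q_{jk}(x)=\int_0^x\Psi_j^\dagger(y)\Psi_k(y)\,dy,\qquad j,k=1,2 .
\end{equation}

\begin{lemma}\label{L-com}
For $j,k=1,2$ and $0<x<L$,
\begin{align}
[t(z),\Psi_k(x)]&=i\sqrt{\cc}\;U(x)T_{3k}(z)U(-x),\label{C-psi}\\
[t(z),\Psi_k^\dagger(x)]&=i\sqrt{\cc}\;U(x)T_{k3}(z)U(-x),\label{C-psid}\\
[t(z),Q_{jk}(x)]&=T_{jk}(z)-U(x)T_{jk}(z)U(-x).\label{C-Q}
\end{align}
The first two identities hold as distributions in $x$.
\end{lemma}

\begin{proof}
Commutation with $\Psi_k(x)$, $\Psi_k^\dagger(x)$ or $Q_{jk}(x)$ acts on a monomial in the
fields by the Leibniz rule. In each resulting term one field is either removed or has its
color replaced, so normal order is preserved. We may therefore apply the Leibniz rule to
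the factors $W$ inside the colons in \eqref{Series}.

From \eqref{CCR} and \eqref{W},
\begin{equation}
[W(y),\Psi_k(x)]=i\sqrt{\cc}\,E_{k3}\,\delta(x-y),\qquad
[W(y),\Psi_k^\dagger(x)]=i\sqrt{\cc}\,E_{3k}\,\delta(x-y).
\end{equation}
Thus one integration point in the series for $T(z)$ is fixed at $x$, and its factor $W$
becomes a constant matrix. The factors at the points below $x$ sum to $T^{(1)}(z)$, and
those at the points above $x$ sum to $T^{(2)}(z)$. As in \eqref{Glue}, the two groups can
be normally ordered separately. Hence
\begin{equation}
[T(z),\Psi_k(x)]=i\sqrt{\cc}\;T^{(2)}(z)E_{k3}T^{(1)}(z),\qquad
[T(z),\Psi_k^\dagger(x)]=i\sqrt{\cc}\;T^{(2)}(z)E_{3k}T^{(1)}(z).
\end{equation}
Taking traces and using \eqref{Cyc}, we get \eqref{C-psi} and \eqref{C-psid}.

The operator $Q_{jk}(x)$ commutes with $W(y)$ for $x<y<L$, while for $0<y<x$
\begin{equation}
[W(y),Q_{jk}(x)]=i\sqrt{\cc}\,\bigl(E_{3j}\Psi_k(y)+E_{k3}\Psi_j^\dagger(y)\bigr)
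=[W(y),E_{kj}].
\end{equation}
Since $E_{kj}$ commutes with $D(s)$ for $j,k\le2$, it follows that
$[T^{(1)}(z),Q_{jk}(x)]=[T^{(1)}(z),E_{kj}]$ and $[T^{(2)}(z),Q_{jk}(x)]=0$. Therefore
\begin{equation}
[T(z),Q_{jk}(x)]=T(z)E_{kj}-T^{(2)}(z)E_{kj}T^{(1)}(z).
\end{equation}
By \eqref{Cyc}, the trace of this equation is \eqref{C-Q}.
\end{proof}

\subsection{Derivation of the form factors}

\begin{proof}[Proof of theorems~\ref{T-dens} and \ref{T-field}]
Place the identities of lemma~\ref{L-com} between $\CC$ and $\BB$. On the left, (ii) gives
\begin{equation}
\CC\,[t(z),\mathcal O]\,\BB=\bigl(\tau_C(z)-\tau_B(z)\bigr)\,\CC\,\mathcal O\,\BB .
\end{equation}
On the right, \eqref{Phase} turns the translations into the factor $e^{ix\PP}$. Dividing by
$\tau_C(z)-\tau_B(z)$ and using the definition \eqref{UFF}, we obtain
\begin{gather}
\CC\,\Psi_k(x)\,\BB=i\sqrt{\cc}\;e^{ix\PP}\,\FF^{(3,k)}_{a,b},\qquad
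\CC\,\Psi_k^\dagger(x)\,\BB=i\sqrt{\cc}\;e^{ix\PP}\,\FF^{(k,3)}_{a,b},\label{Fin1}\\
\CC\,Q_{jk}(x)\,\BB=\bigl(1-e^{ix\PP}\bigr)\,\FF^{(j,k)}_{a,b}.\label{Fin2}
\end{gather}
Equations \eqref{Fin1} are \eqref{R-psi} and \eqref{R-psid}. The derivative of
\eqref{Fin2} with respect to $x$ is \eqref{R-dens}.
\end{proof}

{\sl Remark.} The only quantity we divided by is $\tau_C(z)-\tau_B(z)$. So the case
$\PP=0$, and the case where $\CC$ and $\BB$ share some Bethe parameters, need no separate
treatment.

\section*{Conclusion}

The reduction of local form factors to universal ones, found in \cite{PRS}, is the
matrix-element form of the three operator identities \eqref{C-psi}--\eqref{C-Q}. The
expectation values of the densities follow from translation invariance and the product of
the Bethe equations. As in \cite{PRS}, one gets determinant representations by inserting
the known determinants for $\FF^{(j,k)}_{a,b}$. Those determinants are separate results,
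which we have neither used nor rederived.

The proofs of lemmas~\ref{L-mom} and \ref{L-com} do not depend on the number of colors.
For $N$ colors one replaces the index $3$ by $N+1$. Formulas \eqref{Fin1} and \eqref{Fin2}
then hold for any left and right eigenvectors of $t(z)$ with different eigenvalues,
provided each eigenvalue is $e^{izL}f(z,\bv)$ plus a rational function, with $\#\bv$ equal
to the number of particles in the vector.

\appendix

\section{Proof of lemma~\ref{L-mom}\label{A-mom}}

We read the momentum off the expansion of $t(z)$ at $z=-i\lambda$, $\lambda\to+\infty$.
This is the method of trace identities \cite[section VI.3]{KBI}, which we apply in a weak
form. The case $b=0$ is trivial, so let $b\ge1$.

Write the trace of \eqref{Series} as a sum over the values of the matrix index along the
circle. By \eqref{W}, as $y$ increases, the index jumps from $3$ to a color $k$ with the
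factor $-i\sqrt{\cc}\,\Psi_k^\dagger$, and returns to $3$ with the factor
$i\sqrt{\cc}\,\Psi_k$. So the term $n=0$ gives $\tr D(L)$, the terms with odd $n$ vanish,
and in the term $n=2m$ the index differs from $3$ on $m$ disjoint arcs $[y_l,y_l+s_l]$.
One of these arcs may contain the origin. Since
$e^{-\lambda s}D(s)=\diag(e^{-\lambda s},e^{-\lambda s},1)$, we find
\begin{equation}\label{A-t}
e^{-\lambda L}t(-i\lambda)=1+2e^{-\lambda L}+\sum_{m\ge1}\frac{\cc^m}{m!}\int'
{:}\prod_{l=1}^m\Bigl(e^{-\lambda s_l}\sum_{k=1}^2\Psi_k^\dagger(y_l)\Psi_k(y_l+s_l)\Bigr){:}
\;d^my\,d^ms .
\end{equation}
Here each $y_l$ runs over the circle, $0<s_l<L$, and the prime requires the arcs to be
disjoint.

Describe a $b$-particle vector and a dual vector by symmetric periodic square-integrable
wave functions $\chi(y)$ and $\phi(y)$, $y=(y_1,\dots,y_b)$, so that
$\langle\phi|\chi\rangle=\int\phi(y)\cdot\chi(y)\,d^by$. The dot contracts the color
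indices. Then \eqref{A-t} becomes
\begin{multline}\label{A-me}
e^{-\lambda L}\langle\phi|t(-i\lambda)|\chi\rangle=(1+2e^{-\lambda L})\langle\phi|\chi\rangle\\
+\sum_{m=1}^b\binom bm\cc^m\int' e^{-\lambda(s_1+\dots+s_m)}\,
\phi(y)\cdot\chi(y+s)\,d^by\,d^ms,
\end{multline}
where $s=(s_1,\dots,s_m,0,\dots,0)$ in the $m$-th term.

Call a wave function a test function if it is smooth and, for some $0<\delta<L/2$, vanishes
whenever two of its arguments are closer than $\delta$ on the circle. Test functions are
dense, and translations map them to test functions. Suppose that one of $\phi$, $\chi$ is a
test function, and put
\begin{equation}
h(s)=\int\phi(y)\cdot\chi(y+s)\,d^by\quad(s\in\mathbb R^b),\qquad
G(x)=h(x,\dots,x)=\langle\phi|U(-x)|\chi\rangle .
\end{equation}
The shift by $s$ can be moved onto the test function, so $h$ is smooth with bounded
derivatives. It is also symmetric, so each of its first partial derivatives at $0$
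equals $G'(0)/b$.

If two arcs shorter than $\delta$ meet, then their initial points are closer than $\delta$,
and so are their end points. In that case $\phi(y)\cdot\chi(y+s)=0$. Hence the prime in
\eqref{A-me} can be dropped in the region where all $s_l<\delta$. By the Cauchy--Schwarz
inequality in $y$, the rest of $[0,\infty)^m$ contributes $O(e^{-\lambda\delta})$, with or
without the prime. Up to this error the $m$-th integral in \eqref{A-me} is
\begin{equation}
\int_{[0,\infty)^m}e^{-\lambda(s_1+\dots+s_m)}h(s)\,d^ms
=\frac{G(0)}{\lambda^m}+\frac mb\,\frac{G'(0)}{\lambda^{m+1}}+O(\lambda^{-m-2}),
\end{equation}
by Taylor's formula. Summing over $m$ gives
\begin{equation}\label{A-1}
e^{-\lambda L}\langle\phi|t(-i\lambda)|\chi\rangle
=\Bigl(1+\frac\cc\lambda\Bigr)^bG(0)+\frac{\cc}{\lambda^2}\,G'(0)+O(\lambda^{-3}).
\end{equation}
On the other hand, by \eqref{tau},
\begin{equation}\label{A-2}
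e^{-\lambda L}\tau(-i\lambda|\bu,\bv)
=\prod_{l=1}^b\Bigl(1+\frac{\cc}{\lambda-iv_l}\Bigr)+O(e^{-\lambda L})
=\Bigl(1+\frac\cc\lambda\Bigr)^b+\frac{i\cc p}{\lambda^2}+O(\lambda^{-3}).
\end{equation}

Now take $|\chi\rangle=\BB_{a,b}(\bu;\bv)$ with $\phi$ a test function, or
$\langle\phi|=\CC_{a,b}(\bu;\bv)$ with $\chi$ a test function. By (ii), expression
\eqref{A-1} equals \eqref{A-2} multiplied by $G(0)$, and therefore $G'(0)=ip\,G(0)$.
Translating the test function shifts the argument of $G$, so $G'(x)=ip\,G(x)$ for all $x$.
Thus $\langle\phi|U(-x)|\chi\rangle=e^{ixp}\langle\phi|\chi\rangle$. Since test functions
are dense, both statements of the lemma follow. \qed

\end{document}
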